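\documentclass[english]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dx}[1]{\,\mathrm{d}#1}

\begin{document}

\title[Escape rates for special flows via success runs]{Higher order asymptotics of escape rates for special flows via success runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the asymptotic expansions, due to Dreher and Kesseb\"ohmer, for the escape rate of a special flow over a Markov shift as the hole shrinks to a periodic point. Once orbits are cut into independent excursions, entering the hole amounts to starting a run of successes. This gives one scalar equation for the escape rate, and the implicit function theorem then yields all orders at once, for arithmetic and non-arithmetic ceiling functions alike. A short proof of their formula for the local escape rate over a general base is included.
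\end{abstract}

\maketitle

\section{Introduction}

When orbits are removed on entering a hole $A$, the surviving mass of a chaotic system typically decays exponentially. The exponent is the escape rate. For small holes it is proportional to the measure of the hole to first order, with a factor that detects periodic points \cite{KL,BY,FP}. A logarithmic correction at second order was derived by Dettmann \cite{De} for the doubling map and, by a formal expansion, by Cristadoro, Knight and Degli Esposti \cite{CKD} for Markov shifts.

Dreher and Kesseb\"ohmer \cite{DK} studied these questions for the special flow under a ceiling function $\varphi$. They express the local escape rate of the flow through that of the base \cite[Theorem~4.3]{DK}. For cylinders $A_\nu$ of measure $\mu_\nu$ that shrink to a periodic point of a Markov shift, they prove an expansion to every order when $\varphi$ is an integer-valued cylinder function \cite[Theorem~7.8]{DK}. For every cylinder function they obtain
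\[
\rho(A_\nu,\varphi)=\alpha\mu_\nu+\alpha^2\ell\,\nu\mu_\nu^2+o(\nu\mu_\nu^2),
\]
where $\alpha$ is the local escape rate and $\ell$ is the length of the closed orbit \cite[Theorem~7.9]{DK}. This note proves all three theorems without using any result of \cite{DK}. Its main contribution is the proof of the two expansions.

Section~\ref{sec:local} treats the local escape rate (Theorem~\ref{thm:local}). The principle that a large deviation set is negligible once the hole is small is taken from \cite{DK}. It also underlies the results on inducing in \cite{BDT,HY,DHY}; see \cite{Ci} for a different approach over subshifts. Here the ergodic sums are evaluated at a deterministic index rather than a random one, so that both estimates come from one chain of implications.

Section~\ref{sec:higher} treats the expansions. The proof in \cite{DK} follows \cite{CKD} in representing the open transfer operator by a matrix that grows with $\nu$. It computes the determinant of this matrix and controls the smallest zero by uniform estimates on derivatives. Non-arithmetic ceiling functions are then reached through induced pressure and a convergence theorem for convex functions. Related formulae in terms of correlation polynomials can be found in \cite{BCL,ACT}.

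None of these steps is needed here. Orbits are cut at their visits to one fixed cylinder, chosen so long that a turn around the periodic orbit is a single excursion. Whatever $\nu$ is, the hole is then a run of identical outcomes in the same independent sequence. This gives an equation for the escape rate (Lemma~\ref{lem:equation}), whose solution is an analytic function of $\mu_\nu$ and $\nu\mu_\nu$ (Theorem~\ref{thm:main}). The two expansions of \cite{DK} are read off from its Taylor series, with sharper error terms (Corollaries~\ref{cor:second} and~\ref{cor:all}).

The probabilistic tools are classical. Success runs are treated in \cite[Chapter~XIII.7]{Fe1}, the equation in Lemma~\ref{lem:equation} is the Cram\'er--Lundberg equation of a terminating renewal process \cite[Chapter~XI.6]{Fe2}, and \eqref{eq:nwu} is the `new worse than used' property of geometric sums \cite{Br}. What is needed of these is proved below. Renewal theory and Kac's formula already appear in \cite{CKD}, where they are applied to returns to the shrinking hole itself.

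\section{Preliminaries}

\subsection{Special flows and escape rates}

Let $\theta$ preserve a finite measure $\mu$ on $X$. Throughout, a \emph{ceiling function} is a measurable $\varphi\colon X\to\mathbb{R}$ with $0<\inf\varphi\le\sup\varphi<\infty$, and $\mu(\varphi)$ is its integral. For measurable $A\subset X$ put
\[
S_k\varphi\coloneqq\sum_{j=0}^{k-1}\varphi\circ\theta^j,\qquad
N_A(y)\coloneqq\inf\{k\ge0\mid\theta^ky\in A\},\qquad
T_A\coloneqq S_{N_A}\varphi ,
\]
with $T_A=\infty$ where $N_A=\infty$. The \emph{special flow} acts on $\{(y,h)\mid 0\le h<\varphi(y)\}$, which carries the product of $\mu$ and Lebesgue measure. It raises $h$ at unit speed and identifies $(y,\varphi(y))$ with $(\theta y,0)$.

\begin{defn}
Let $M(t)$ be the measure of the set of points whose first coordinate avoids $A$ during the time interval $[0,t]$. The upper and lower limits of $-t^{-1}\log M(t)$ as $t\to\infty$ are denoted by $\overline\rho(A,\varphi)$ and $\underline\rho(A,\varphi)$. If they agree, their value is the \emph{escape rate} $\rho(A,\varphi)$.
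\end{defn}

\begin{lem}\label{lem:tail}
In this definition, $M(t)$ may be replaced by $\mu(T_A>t)$, and $t$ may then be restricted to the multiples of any fixed positive number.
\end{lem}

\begin{proof}
The point $(y,h)$ survives until time $t$ exactly if $T_A(y)>t+h$. Hence
\[
\inf\varphi\cdot\mu(T_A>t+\inf\varphi)\le M(t)\le\sup\varphi\cdot\mu(T_A>t).
\]
The second claim holds because $\mu(T_A>t)$ is monotone in $t$.
\end{proof}

For the constant ceiling function $\ind$ one has $T_A=N_A$, so $\rho(A,\ind)$ is the escape rate of the base transformation.

\subsection{Markov shifts}

An irreducible stochastic matrix $P$ on a finite alphabet defines a \emph{Markov shift}. Here $X$ is the space of admissible sequences $(y_1,y_2,\dots)$, $\theta$ is the left shift, and $\mu$ is the law of the stationary chain. The sequences that begin with $a_1,\dots,a_n$ form the \emph{$n$-cylinder} $[a_1,\dots,a_n]$. A \emph{cylinder function} is a function that is constant on the $n$-cylinders for some $n$.

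The $n$-cylinders containing $y,\theta y,\theta^2y,\dots$ again form a finite irreducible stationary Markov chain, the \emph{$n$-block chain}. An \emph{excursion} from a state $B$ is the piece of the path from one visit to $B$ up to, but not including, the next one. The following is standard; see \cite[Chapter~1]{No}.

\begin{fact}\label{fact:chain}
The successive excursions from $B$ are independent and identically distributed, and they are independent of the path before the first visit to $B$. The numbers of steps in an excursion and before the first visit both have a finite exponential moment. The expected number of visits to a state $C$ during an excursion is $\mu(C)/\mu(B)$ (Kac's formula).
\end{fact}

\section{The local escape rate}\label{sec:local}

In this section $X$ is a metric space, $\mu$ is a finite Borel measure, and the balls $B_r$ around a given point $x$ have positive measure.

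\begin{defn}
If $\overline\rho(B_r,\varphi)/\mu(B_r)$ and $\underline\rho(B_r,\varphi)/\mu(B_r)$ have a common limit in $[0,\infty]$ as $r\to0$, it is called the \emph{local escape rate} $\rho(x,\varphi)$.
\end{defn}

This is the definition of \cite{DK} whenever the rates $\rho(B_r,\varphi)$ exist. The deviation hypothesis in the next theorem is implied by the one in \cite[Theorem~4.3]{DK}, which involves a supremum over all later times.

\begin{thm}\label{thm:local}
Suppose that $\mu(\{x\})=0$ and that $\rho(x,\ind)$ exists. Suppose also that for each $\varepsilon>0$ there are $K,\delta>0$ such that
\[
E_k\coloneqq\{|S_k\varphi-k\mu(\varphi)|\ge\varepsilon k\}
\quad\text{satisfies}\quad \mu(E_k)\le Ke^{-\delta k}\quad\text{for all }k\in\mathbb{N}.
\]
Then $\rho(x,\varphi)=\rho(x,\ind)/\mu(\varphi)$.
\end{thm}

\begin{proof}
If $\rho(x,\ind)=\infty$, the claim follows from $T_A\le\sup\varphi\cdot N_A$ and Lemma~\ref{lem:tail}. Otherwise $\overline\rho(B_r,\ind)\to0$, because $\mu(B_r)\to0$. Put $b\coloneqq\mu(\varphi)$, fix $\varepsilon\in(0,b)$, and let $A=B_r$ be so small that $\overline\rho(A,\ind)<\delta$. Then $\mu(E_k)\le\frac12\mu(N_A>k)$ for all large $k$. Since $N_A>k$ is equivalent to $T_A>S_k\varphi$, outside $E_k$ one has
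\[
T_A>(b+\varepsilon)k\quad\Longrightarrow\quad N_A>k\quad\Longrightarrow\quad T_A>(b-\varepsilon)k .
\]
For large $k$ this gives
\[
\tfrac12\,\mu\bigl(T_A>(b+\varepsilon)k\bigr)\le\mu(N_A>k)\le2\,\mu\bigl(T_A>(b-\varepsilon)k\bigr),
\]
and so, by Lemma~\ref{lem:tail},
\[
\frac{\underline\rho(A,\ind)}{b+\varepsilon}\le\underline\rho(A,\varphi)\le\overline\rho(A,\varphi)\le\frac{\overline\rho(A,\ind)}{b-\varepsilon}.
\]
Divide by $\mu(A)$, let $r\to0$, and then let $\varepsilon\to0$.
\end{proof}

\section{Higher order asymptotics}\label{sec:higher}

\begin{assumption}\label{as:main}
The base is a Markov shift and the ceiling function $\varphi$ is a cylinder function. The point $x\in X$ has prime period $p$, and $c\coloneqq P_{x_1x_2}\cdots P_{x_px_{p+1}}<1$.
\end{assumption}

This assumption is in force from now on. In \cite{DK} the word $(x_1,\dots,x_p)$ is required to be reduced, meaning that it stays admissible under some change of its last letter. That implies $c<1$: directly if $p\ge2$, and by irreducibility if $p=1$. The existence of the local escape rate, which is also assumed there, will not be needed. Put
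\[
A_\nu\coloneqq[x_1,\dots,x_{\nu p}],\qquad
\mu_\nu\coloneqq\mu(A_\nu),\qquad
\ell\coloneqq S_p\varphi(x),\qquad
\alpha\coloneqq\frac{1-c}{\mu(\varphi)}.
\]

\subsection{An equation for the escape rate}

Fix $m\in\mathbb{N}$ such that $\varphi$ is constant on cylinders of length $n\coloneqq mp$, and consider the excursions of the $n$-block chain from the state $A_m$. The \emph{duration} $L$ of an excursion is the sum of $\varphi$ along it. Let
\[
F(s)\coloneqq\E\,e^{sL},\qquad w(s)\coloneqq ce^{s\ell}.
\]
By Fact~\ref{fact:chain} there is an $s_0>0$ with $F(s_0)<\infty$, $\int e^{s_0T_{A_m}}\dx\mu<\infty$ and $w(s_0)<1$. In particular $F$ is analytic near $0$, and Kac's formula gives
\begin{equation}\label{eq:kac}
F(0)=1,\qquad F'(0)=\E L=\mu(\varphi)/\mu_m .
\end{equation}

Two points of period $p$ that share their first $n\ge p$ letters coincide. Hence $\theta^jx\notin A_m$ for $0<j<p$, and one turn around the orbit of $x$ is exactly one excursion. Call this excursion a \emph{success} and every other one a \emph{failure}. A success has probability $c$ and duration $\ell$.

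Let $r\coloneqq\nu-m\ge1$. A point lies in $A_\nu$ if and only if it lies in $A_m$ and its first $r$ excursions are successes. Therefore
\begin{equation}\label{eq:runs}
\mu_\nu=\mu_mc^{r}\qquad\text{and}\qquad T_{A_\nu}=T_{A_m}+V,
\end{equation}
where $V$ is the total duration of the excursions that precede the first run of $r$ successes. The two summands are independent.

\begin{lem}\label{lem:equation}
If $s\in(0,s_0)$ satisfies
\begin{equation}\label{eq:root}
F(s)-1=w(s)^r\bigl(F(s)-w(s)\bigr),
\end{equation}
then $\rho(A_\nu,\varphi)$ exists and equals $s$.
\end{lem}

\begin{proof}
Group the excursions into consecutive rounds. A round ends at its first failure, in which case it is \emph{lost}, or after $r$ successes, in which case it is \emph{won}. The rounds are independent and identically distributed, and $V$ is the total duration of the rounds before the first one that is won. A lost round consists of $j<r$ successes and one failure. Thus, for $0\le\sigma\le s_0$,
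\[
\E\,e^{\sigma V}=c^r\sum_{k\ge0}Q(\sigma)^k,\qquad\text{where}\quad
Q\coloneqq(1+w+\dots+w^{r-1})(F-w)
\]
is the expectation of $e^{\sigma\cdot\text{duration}}$ for one round, restricted to the event that it is lost. The function $Q$ is strictly increasing, and
\[
(1-w)(Q-1)=F-1-w^r(F-w).
\]
So \eqref{eq:root} says that $Q(s)=1$, and $\E\,e^{\sigma V}$ is finite exactly for $\sigma<s$.

If $V>t$, then the first round to end after time $t$ is lost, as are all earlier ones, and after it the process starts afresh. Hence the positive decreasing function $q(t)\coloneqq\mu(V>t)$ satisfies
\begin{equation}\label{eq:nwu}
q(t+t')\ge q(t)\,q(t').
\end{equation}
By Fekete's subadditive lemma, $-t^{-1}\log q(t)$ converges. Its limit is the threshold for the finiteness of $\E\,e^{\sigma V}=1+\sigma\int_0^\infty e^{\sigma t}q(t)\dx t$, so it equals $s$. Finally, \eqref{eq:runs} and Markov's inequality give, for every $\sigma\in(0,s)$,
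\[
q(t)\le\mu(T_{A_\nu}>t)\le e^{-\sigma t}\;\E\,e^{\sigma V}\int e^{\sigma T_{A_m}}\dx\mu .
\]
Thus $-t^{-1}\log\mu(T_{A_\nu}>t)\to s$, and Lemma~\ref{lem:tail} applies.
\end{proof}

\subsection{Expansion for general cylinder functions}

Since $\mu_\nu$ decays exponentially by \eqref{eq:runs}, both $\mu_\nu$ and $\nu\mu_\nu$ tend to zero. Equation \eqref{eq:root} is solved by treating them as two independent small parameters.

\begin{thm}\label{thm:main}
Under Assumption~\ref{as:main} there is a function $\Xi(u,v)$, real analytic near $(0,0)$, such that for all large $\nu$ the escape rate exists and
\[
\rho(A_\nu,\varphi)=\mu_\nu\cdot\Xi(\mu_\nu,\nu\mu_\nu).
\]
Moreover, $\Xi(0,0)=\alpha$ and $\partial_v\Xi(0,0)=\alpha^2\ell$.
\end{thm}

\begin{proof}
By \eqref{eq:runs} one has $w(s)^r=(\mu_\nu/\mu_m)\,e^{(\nu-m)\ell s}$. For $s\in(0,s_0)$, equation \eqref{eq:root} is therefore equivalent to
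\begin{equation}\label{eq:fixed}
s=\mu_\nu\,e^{\nu\ell s}\,\psi(s),\qquad\text{where}\quad
\psi(s)\coloneqq\frac{e^{-m\ell s}}{\mu_m}\cdot\frac{s}{F(s)-1}\cdot\bigl(F(s)-w(s)\bigr).
\end{equation}
The function $\psi$ does not depend on $\nu$. By \eqref{eq:kac} it is analytic at $0$, with $\psi(0)=\alpha$.

At $(u,v,\xi)=(0,0,\alpha)$ the analytic function $\xi-e^{\ell v\xi}\psi(u\xi)$ vanishes, and its derivative in $\xi$ is $1$. The analytic implicit function theorem provides an analytic $\Xi$ near $(0,0)$ with $\Xi(0,0)=\alpha$ and
\begin{equation}\label{eq:Xi}
\Xi=e^{\ell v\,\Xi}\,\psi(u\,\Xi).
\end{equation}
Differentiating in $v$ gives $\partial_v\Xi(0,0)=\alpha^2\ell$. For large $\nu$, the number $s=\mu_\nu\,\Xi(\mu_\nu,\nu\mu_\nu)$ lies in $(0,s_0)$ and solves \eqref{eq:fixed}. By Lemma~\ref{lem:equation} it is the escape rate.
\end{proof}

The linear Taylor polynomial of $\Xi$ now gives \cite[Theorem~7.9]{DK}, with $O(\mu_\nu^2)$ in place of the error $o(\nu\mu_\nu^2)$.

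\begin{cor}\label{cor:second}
Under Assumption~\ref{as:main}, as $\nu\to\infty$,
\[
\rho(A_\nu,\varphi)=\frac{1-c}{\mu(\varphi)}\cdot\mu_\nu+\left(\frac{1-c}{\mu(\varphi)}\right)^{2}\cdot S_p\varphi(x)\cdot\nu\mu_\nu^2+O(\mu_\nu^2).
\]
\end{cor}

\begin{proof}
One has $\Xi(u,v)=\alpha+\alpha^2\ell v+O(|u|+v^2)$, and $(\nu\mu_\nu)^2=o(\mu_\nu)$.
\end{proof}

\begin{rem}
For the fair coin with $x=(0,0,\dots)$, $\varphi=\ind$ and $m=1$, one has $F(s)=z/(2-z)$, where $z=e^s$. Then \eqref{eq:root} becomes $z-1=(z/2)^{\nu+1}$, the classical equation for runs of length $\nu$ \cite[Chapter~XIII.7]{Fe1}.
\end{rem}

\subsection{The coefficients for arithmetic cylinder functions}

Theorem~\ref{thm:main} already contains an expansion to every order. To recover \cite[Theorem~7.8]{DK} as stated, it remains to match its coefficients with the ones used there, which are defined through determinants.

Let $\varphi$ be integer-valued. The time-one map of the flow induces an irreducible Markov chain on the cells $C\times[j,j+1)$, where $C$ is an $n$-cylinder and $0\le j<\varphi|_C$. Let $\overline M$ be its transition matrix and $D(z)\coloneqq\det(\mathrm{id}-z\overline M)$. Let $\Delta(z)$ be the diagonal cofactor of $\mathrm{id}-z\overline M$ at the cell $A_m\times[0,1)$. In the present notation, the functions of \cite[Section~7.2]{DK} are
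\[
g_1(z)\coloneqq\frac{D(z)}{1-cz^\ell},\qquad
g_{2,\nu}(z)\coloneqq\frac{z^{(\nu-m)\ell}}{\mu_m}\bigl(\Delta(z)-g_1(z)\bigr).
\]
The coefficients $s_i(\nu)$ are defined there recursively, by requiring that the formal power series $z=1+\sum_{i\ge1}s_i(\nu)u^i$ satisfy
\begin{equation}\label{eq:formal}
g_1(z)+u\,g_{2,\nu}(z)=0 .
\end{equation}
This determines them uniquely, because $1$ is a simple eigenvalue of $\overline M$ and hence $g_1(1)=0\ne g_1'(1)$.

\begin{cor}\label{cor:all}
Let Assumption~\ref{as:main} hold and let $\varphi$ be integer-valued. Then for every $k\in\mathbb{N}$, as $\nu\to\infty$,
\[
e^{\rho(A_\nu,\varphi)}-\bigl(1+s_1(\nu)\mu_\nu+\dots+s_k(\nu)\mu_\nu^k\bigr)=O\bigl(\nu^k\mu_\nu^{k+1}\bigr)=o\bigl(\mu_\nu^k\bigr).
\]
\end{cor}

\begin{proof}
Write $z=e^s$. The return time of the cell $A_m\times[0,1)$ is $L$. For $s<0$, the corresponding diagonal entry of $\sum_{j\ge0}z^j\overline M^j$ therefore equals $\sum_{j\ge0}F(s)^j$. By Cramer's rule it also equals $\Delta(z)/D(z)$. Hence $D(z)=\Delta(z)(1-F(s))$, and this extends analytically to all $s$ near $0$. Substitution gives
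\[
g_1(z)+u\,g_{2,\nu}(z)=\frac{\Delta(z)}{1-w(s)}\cdot\frac{F(s)-1}{s}\cdot\bigl(u\,e^{\nu\ell s}\psi(s)-s\bigr).
\]
By \eqref{eq:Xi}, the function $z=\exp(u\,\Xi(u,\nu u))$ thus solves \eqref{eq:formal} for fixed $\nu$ and small $u$, so the $s_i(\nu)$ are its Taylor coefficients.

Near $(0,0)$ there is an absolutely convergent expansion
\[
\exp\bigl(u\,\Xi(u,v)\bigr)=1+u\sum_{i,j\ge0}a_{ij}u^iv^j .
\]
At $(u,v)=(\mu_\nu,\nu\mu_\nu)$ the left-hand side is $e^{\rho(A_\nu,\varphi)}$, by Theorem~\ref{thm:main}. The terms with $i+j<k$ add up to $s_1(\nu)\mu_\nu+\dots+s_k(\nu)\mu_\nu^k$, and the remaining ones contribute $O\bigl(\mu_\nu(\nu\mu_\nu)^k\bigr)$.
\end{proof}

\end{document}
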